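\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Virtual residual freeness of free-by-$\mathbb{Z}_p$ pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A limit group can be described either as a finitely generated fully residually free group or as a finitely generated subgroup of an iterated extension of centralizers of a free group. Both descriptions make sense for pro-$p$ groups. Kochloukova and Zalesskii used the second one to define the class $\mathcal L$, and showed in \cite{KZ1,KZ3} that its members behave in many ways like limit groups.

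The first description has been harder to work with. We call a pro-$p$ group \emph{fully residually free} if each of its finite subsets is mapped injectively by some homomorphism to a free pro-$p$ group. The examples in the literature are of a special shape. They are certain extensions of centralizers and surface groups \cite{KZ2}, and subgroups of free pro-Hall groups \cite{CKR}. Recently Souza and Zalesskii \cite{SZ} added the Demushkin groups whose number of generators is divisible by $4$, or is even and greater than $2$ when $p=2$. For odd $p$ the pro-$p$ completions of surface groups of odd genus, which are singled out in \cite{KZ3}, were not covered.

We prove that, up to finite index, full residual freeness is a common property of pro-$p$ groups. A pro-$p$ group is \emph{free-by-$\Z$} if it has a normal free pro-$p$ subgroup, of any rank, with quotient $\Z$.

\medskip
{\bf Theorem A} {\it Let $G$ be a finitely generated pro-$p$ group that is virtually free-by-$\Z$. Suppose that $G$ has no subgroup $N_0\rtimes \Z$ with $N_0$ a non-trivial free pro-$p$ group of finite rank. Then $G$ has an open subgroup that is fully residually free.}

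\medskip
The excluded subgroups have Euler characteristic zero and play the role of tori. They cannot be ignored: the conclusion fails for $N_0\times\Z$ with $N_0$ non-abelian, and for $\Z\rtimes\Z$ with faithful action. The passage to an open subgroup is needed too, as the Demushkin groups with three generators show. Theorem A is not an equivalence, since $\Z^2$ is fully residually free, and we do not know whether it remains true when abelian subgroups of rank two are allowed.

Free-by-$\Z$ pro-$p$ groups were studied by Jaikin-Zapirain and Souza \cite{JS}. For abstract groups the nearest result known to us is that hyperbolic free-by-cyclic groups are virtually special \cite{HW,Agol}, which is a much weaker conclusion.

The same conclusion holds for almost every presentation of deficiency at least two.

\medskip
{\bf Theorem B} {\it Let $\Gamma$ be a free pro-$p$ group of rank $n\geq 2$ and let $m\geq 1$. For $r=(r_1,\dots,r_m)\in\Gamma^m$ let $G_r$ be the quotient of $\Gamma$ by the closed normal subgroup generated by the $r_i$.
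\begin{itemize}
\item[(i)] If $n-m\geq 2$, there is an open subset of $\Gamma^m$ of Haar measure $1$ on which $G_r$ has a fully residually free open normal subgroup with cyclic quotient.
\item[(ii)] If $n-m\leq 1$, then for almost all $r$ no open subgroup of $G_r$ maps onto a non-abelian free pro-$p$ group.
\end{itemize}}

\medskip
Since the exceptional sets are null, the relators may be drawn from any open subgroup of $\Gamma$, however deep. Theorems A and B both rest on the following criterion. The \emph{rank} of a class $z\in H_2(G,\F)$ is the rank of the bilinear form $(\alpha,\beta)\mapsto\langle\alpha\cup\beta,z\rangle$ on $H^1(G,\F)$.

\medskip
{\bf Theorem C} {\it Let $G$ be a finitely presented pro-$p$ group and let $m=\dim H_2(G,\F)$. If every non-zero class in $H_2(G,\F)$ has rank at least $5m$, then $G$ is fully residually free.}

\medskip
The case $m=1$ completes the results of \cite{KZ2,SZ} on residual freeness.

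\medskip
{\bf Corollary D} {\it A Demushkin group $G$ is fully residually free if and only if $G\simeq\Z^2$ or $d(G)\geq 4$. In particular, the pro-$p$ completion of every closed orientable surface group is fully residually free. So is the maximal pro-$p$ Galois group of every finite extension $K$ of $\Q$ with $K\neq\mathbb Q_2$.}

\medskip
Theorem C is proved in Section 3 by solving the relations of $G$ in a free pro-$p$ group and deforming the solution. The successive approximation used there is of the kind found in the classification of Demushkin groups \cite{La1}. Related conditions on the cup product occur in the theory of mild groups \cite{La2}.

Section 4 contains a torus theorem, which produces a subgroup $N_0\rtimes\Z$ from a quotient of the dualizing module. It uses Cohn's duality for bound modules \cite{Cohn}, and it recovers a $G$-space from a Boolean algebra, as one does in the theory of ends. For abstract mapping tori the corresponding subgroups were studied by Linton \cite{Li}. In Section 5 we show that if no open subgroup satisfies the hypothesis of Theorem C, then the torus theorem applies. This step uses a theorem of Jaikin-Zapirain on inner rank \cite{Ja}. Theorem B is proved in Section 6.

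\section{Preliminaries}

Subgroups and submodules are closed, homomorphisms are continuous and modules are profinite. Tensor products are completed and, unless indicated otherwise, are taken over $\F$, where they are exact. We write $H_i(G)=H_i(G,\F)$ and $[a,b]=aba^{-1}b^{-1}$. We denote by $\gamma_l(G)$ the lower central series and by $I_G$ the augmentation ideal of $\F[[G]]$.

A $G$-module is an $\F[[G]]$-module. Right modules are turned into left ones by inversion, and tensor products carry the diagonal action. General references are \cite{NSW,RZ}.

\subsection{Fox derivatives}

Let $\Gamma$ be the free pro-$p$ group on $x_1,\dots,x_n$. The Fox derivatives $\partial_jg\in\Z[[\Gamma]]$ of $g\in \Gamma$ are defined by $g-1=\sum_j(\partial_jg)(x_j-1)$. For a homomorphism $\phi:\Gamma\to Q$ let $\partial^\phi g$ be the row $(\phi(\partial_1g),\dots,\phi(\partial_ng))$. Given $r_1,\dots,r_m\in\Gamma$, let $J(\phi)$ be the $m\times n$ matrix with rows $\partial^\phi r_i$.

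\begin{lemma}\label{fox}
a) If $\phi$ is onto with kernel $K$, then $g\mapsto\partial^\phi g$ induces an embedding of left $\F[[Q]]$-modules $H_1(K)\to\F[[Q]]^{1\times n}$.

b) Let $A'\leq A$ be normal subgroups of $Q$ with $A/A'$ abelian. For $w\in A^n$ define $\phi_w:\Gamma\to Q$ by $\phi_w(x_j)=w_j\phi(x_j)$. Then in the left $\Z[[Q]]$-module $A/A'$ we have
$$\phi_w(g)\phi(g)^{-1}=(\partial^\phi g)\,w \quad\hbox{for all } g\in\Gamma.$$
\end{lemma}

\begin{proof}
Part a) is the Magnus embedding, see \cite[Ch.~V, \S6]{NSW}. In b) both sides are continuous $1$-cocycles $\Gamma\to A/A'$, and they agree on the basis.
\end{proof}

\subsection{Cup products}\label{cup}

If $E$ is a free pro-$p$ group of any rank, then $I_E^s/I_E^{s+1}=H_1(E)^{\otimes s}$. For $g\in\Phi(E)$ let $\varepsilon(g)\in H_1(E)\otimes H_1(E)$ be the class of $g-1$. The map $\varepsilon$ is a homomorphism, natural in $E$, and
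$$\varepsilon([a,b])=\bar a\otimes\bar b-\bar b\otimes\bar a.$$

Let $G=\Gamma/R$. Then $H_2(G)=(R\cap\Phi(\Gamma))/R^p[R,\Gamma]$. If $g$ represents $z\in H_2(G)$, then
\begin{equation}\label{cupformula}
\langle\alpha\cup\beta,z\rangle=\pm(\alpha\otimes\beta)(\varepsilon(g))\quad\hbox{for }\alpha,\beta\in H^1(G,\F),
\end{equation}
with a fixed sign \cite[Prop.~3.9.13]{NSW}. If $\varepsilon(g)=\sum\varepsilon_{lj}\,\bar x_l\otimes\bar x_j$, then $\partial_jg\equiv\sum_l\varepsilon_{lj}(x_l-1)$ modulo $I_\Gamma^2$.

\subsection{The dualizing module}

\begin{lemma}\label{dualizing}
Let $G$ be a finitely presented pro-$p$ group with $\cd G\leq 2$. There is a $G$-module $\D$ such that for every open subgroup $U$ and every $U$-module $V$ we have, naturally in $V$,
$$H_2(U,V)\simeq\Hom_U(\D,V).$$
If $z\in H_2(U)$ is viewed as a map $\D\to\F$, then its rank is the dimension of the image of $z_*:H_1(U,\D)\to H_1(U)$.
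\end{lemma}

\begin{proof}
Put $A=\F[[G]]$ and let $J$ be the matrix of Fox derivatives of a minimal presentation $\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ of $G$. Since $\cd G\leq2$, there is a resolution
$$0\to A^{1\times m}\stackrel{J}{\longrightarrow} A^{1\times n}\to A\to\F\to 0.$$
Hence the right module $\D=A^m/JA^n$ represents $H_2(G,-)$. By Shapiro's lemma its restriction to $U$ represents $H_2(U,-)$. A representing module is unique, so for the last statement we may assume $U=G$.

The entries of $J$ lie in $I_G$, so $H_1(G,\D)=JA^n/JA^nI_G$ is spanned by the columns of $J$. The class $z$ is a row $(z_1,\dots,z_m)$ over $\F$ and is represented by $g=\prod r_i^{z_i}$. The map $z_*$ sends the $j$-th column to the class of $\sum_iz_i\,\partial_jr_i$ in $I_G/I_G^2$. By Subsection \ref{cup} this is the $j$-th column of $\varepsilon(g)$. Now apply (\ref{cupformula}).
\end{proof}

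\subsection{Modules over free pro-$p$ groups}\label{modules}

Let $N$ be a free pro-$p$ group of any rank and $B=\F[[N]]$. Submodules of free $B$-modules are free, and free modules are direct products of copies of $B$.

For a $B$-module $V$ put $h_i(V)=\dim H_i(N,V)$. Then $V$ is finitely generated if and only if $h_0(V)$ is finite. It is finitely presented if and only if $h_0(V)$ and $h_1(V)$ are finite, and in that case we put $\chi(V)=h_0(V)-h_1(V)$.

Since $H_2(N,-)=0$, the long exact sequence in homology gives the following facts. A finitely generated submodule of a finitely presented module is finitely presented. If two terms of a short exact sequence are finitely presented, so is the third, and $\chi$ is additive.

Let $V$ be finitely presented. We call $V$ \emph{positive} if $\chi(V')\geq0$ for all finitely generated submodules $V'$, and \emph{bound} if $\Hom_B(V,B)=0$. Both properties are preserved by extensions, and positivity passes to finitely generated submodules. The image of a map $V\to B$ is free and so splits off. Therefore $V$ is the direct sum of a bound module and a free module.

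We need the following theorem of Jaikin-Zapirain \cite{Ja}, see also \cite[Thm.~1.1]{JS}. Let $M$ be a finite matrix over $\F[[E]]$, where $E$ is a free pro-$p$ group of finite rank. Then the least $g$ such that $M$ factors through $\F[[E]]^g$ is the limit, over open normal subgroups $L$ of $E$, of the $\F$-rank of $M$ modulo $L$ divided by $[E:L]$.

\begin{lemma}\label{inner}
Let $f:K\to K'$ be a homomorphism of free $B$-modules. Suppose that the image of $H_0(L,K)\to H_0(L,K')$ has dimension at most $g[N:L]$ for a cofinal family of open normal subgroups $L$ of $N$. Then $f(K)$ lies in a submodule of $K'$ generated by $g$ elements.
\end{lemma}

\begin{proof}
Write $K=B^{X}$ and $K'=B^{Y}$, and view $f$ as an $X\times Y$ matrix. Let $M$ be a finite submatrix. For open normal $L\leq L'$, the dimension of the cokernel of $M$ modulo $L$ is at most $[L':L]$ times that of its cokernel modulo $L'$. Hence $M$ has $\F$-rank at most $g[N:L']$ modulo every open normal subgroup $L'$.

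By the theorem just quoted, $M$ factors through a free module of rank $g$ over every free quotient of $N$ of finite rank. The group $N$ is an inverse limit of such quotients. By compactness of $B^{X\times g}\times B^{g\times Y}$, the whole matrix $f$ is the product of an $X\times g$ matrix and a $g\times Y$ matrix. The $g$ rows of the second factor generate the required submodule.
\end{proof}

\section{Proof of Theorem C}

In this section $G=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ with $r_i\in\Phi(\Gamma)$. We identify homomorphisms from $G$ with homomorphisms from $\Gamma$ that kill the $r_i$. Let $F$ be the free pro-$p$ group on $y_1,y_2$. Put $\Lambda=\Z[[F]]$ and $Y_a=y_a-1$, and let $I=Y_1\Lambda+Y_2\Lambda$ be the augmentation ideal of $\Lambda$.

We call $\rho:\Gamma\to F$ \emph{regular} if $J(\rho)\Lambda^n$ contains all columns with entries in $I$. Equivalently, there are $n\times m$ matrices $S_1,S_2$ over $\Lambda$ with
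\begin{equation}\label{regular}
J(\rho)S_a=Y_a\cdot{\bf 1}_m\qquad(a=1,2).
\end{equation}

\begin{lemma}\label{hensel}
Let $\rho$ be regular, let $D$ be a normal subgroup of $F$ and let $l\geq2$. Suppose that $\phi:\Gamma\to F$ agrees with $\rho$ modulo $\gamma_2(D)$ and that $\phi(r_i)\in\gamma_{l+1}(D)$ for all $i$. Then there is a homomorphism $G\to F$ that agrees with $\phi$ modulo $\gamma_l(D)$.
\end{lemma}

\begin{proof}
The group $A=\gamma_l(D)/\gamma_{l+2}(D)$ is abelian and $\gamma_2(D)$ acts trivially on it. So $J(\phi)$ and $J(\rho)$ induce the same map $A^n\to A^m$. By (\ref{regular}) its image contains $(IA)^m$, and $IA$ contains $\gamma_{l+1}(D)/\gamma_{l+2}(D)$.

By Lemma \ref{fox}b) there is therefore $w\in\gamma_l(D)^n$ with $\phi_w(r_i)\in\gamma_{l+2}(D)$ for all $i$. Repeat the argument with $\phi_w$ and $l+1$. The resulting sequence of homomorphisms converges, and its limit is as required.
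\end{proof}

\begin{lemma}\label{existence}
Suppose that the presentation is minimal, that $m\geq1$, and that every non-zero class in $H_2(G)$ has rank at least $5m$. Then there is a regular epimorphism $G\to F$.
\end{lemma}

\begin{proof}
After a change of basis of $\Gamma$ we may assume that $x_1,\dots,x_{n_0}$ have exponent sum zero in all the $r_i$, where $n_0=n-m$. Let $\Gamma_0$ be the free quotient of $\Gamma$ obtained by killing the other generators. The images of the $r_i$ lie in $\gamma_2(\Gamma_0)$. Their classes modulo $\gamma_3(\Gamma_0)$ define an alternating map
$$\omega:\Z^{n_0}\times\Z^{n_0}\to\Z^m.$$
By (\ref{cupformula}) its reduction $\bar\omega$ modulo $p$ is, up to sign, the cup product on a subspace of codimension $m$ of $H^1(G,\F)$. Hence for every non-zero row $z\in\F^{1\times m}$ the form $z\bar\omega$ has rank at least $3m$.

The radicals of these forms are fewer than $p^m$ subspaces of codimension at least $3m$. Choose $\bar a\in\F^{n_0}$ outside all of them. Then $\bar\omega(\bar a,-)$ is onto $\F^m$, and its kernel $K$ has codimension $m$. For rows $z,z'$ with $z'\neq0$ consider the set of $\bar b\in K$ with
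$$z\bar\omega(\bar a,-)+z'\bar\omega(\bar b,-)=0.$$
It is empty or a coset of a subspace of codimension at least $2m$ in $K$. There are fewer than $p^{2m}$ such pairs of rows, so some $\bar b\in K$ lies in none of these sets.

Now $c\mapsto(\bar\omega(\bar a,c),\bar\omega(\bar b,c))$ is onto $\F^{2m}$. In particular $\bar a$ and $\bar b$ are linearly independent. Lift them to $a,b\in\Z^{n_0}$. As $\omega(a,-)$ is onto and $\omega(a,b)\in p\Z^m$, we can change $b$ by a multiple of $p$ to get $\omega(a,b)=0$.

Define an epimorphism $\phi:\Gamma\to\Gamma_0\to F$ by $\phi(x_j)=y_1^{a_j}y_2^{b_j}$ for $j\leq n_0$. The equality $\omega(a,b)=0$ says that $\phi(r_i)\in\gamma_3(F)$ for all $i$. For $c\in\Z^{n_0}\subseteq\Lambda^n$ we have, entry by entry,
\begin{equation}\label{linear}
J(\phi)c\equiv\omega(a,c)Y_1+\omega(b,c)Y_2\pmod{I^2}.
\end{equation}
By Nakayama's lemma these columns generate the right module $I^{\oplus m}$. So $\phi$ is regular.

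Lemma \ref{hensel}, with $D=F$ and $l=2$, gives $\rho:G\to F$ that agrees with $\phi$ modulo $\gamma_2(F)$. It is onto. Since $\gamma_2(F)\subseteq1+I^2$, it also satisfies (\ref{linear}), so it is regular.
\end{proof}

Next we construct a first order deformation of a regular solution.

\begin{lemma}\label{tangent}
Let $\rho:G\to F$ be regular and $J=J(\rho)$. Let $c\geq4$ and put
$$D=\gamma_c(F),\quad \Omega=\F[[F/D]],\quad H=H_1(D),\quad M_c=\Omega^{1\times n}/\Omega^{1\times m}J.$$
There is $u\in\gamma_2(D)^n$ such that $Ju=0$ in $(\gamma_2(D)/\gamma_4(D))^m$ and such that the induced map
$$\bar u:M_c\to H\otimes H,\qquad \mu\mapsto\sum_j\mu_j\,\varepsilon(u_j),$$
is injective.
\end{lemma}

\begin{proof}
The group $Q=F/D$ is torsion-free and $p$-adic analytic. So $\Omega$ is a Noetherian domain \cite[Thm.~C]{AB} and has a skew field of fractions. Fix $h\in D\setminus\Phi(D)$. For $g\in D$ write $g-1=Y_1g_1+Y_2g_2$ with $g_1,g_2\in\Lambda$.

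\medskip
{\bf Claim.} {\it If $\alpha_1,\alpha_2\in\Omega$ and $\alpha_1h_1+\alpha_2h_2=0$, then $(\alpha_1,\alpha_2)=\nu(Y_1,Y_2)$ for some $\nu\in\Omega$.}

\medskip
{\it Proof of claim.} By the right-handed version of Lemma \ref{fox}a), the pair $(h_1,h_2)$ is non-zero in $\Omega^2$. The non-zero pair $(Y_1,Y_2)$ satisfies the same equation as $(\alpha_1,\alpha_2)$. So $\nu$ exists in the skew field, and $\nu I_Q\subseteq\Omega$.

As $c\geq4$, the centre of $Q$ contains $\Z^2$. Its completed group algebra is $\F[[t_1,t_2]]$, and $\Omega$ is a direct product of copies of this ring as a module over it. From $(\nu t_1)t_2=(\nu t_2)t_1$ we get $\nu t_1\in\Omega t_1$. Hence $\nu\in\Omega$, and the claim is proved.

\medskip
Take $S_1,S_2$ as in (\ref{regular}). For $g\in D$ put $S(g)=S_1g_1+S_2g_2$, so that $JS(g)=(g-1){\bf 1}_m$. Write $J=C+Y_1J_1+Y_2J_2$, where $C$ has entries in $p\Z$, and put
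$$P={\bf 1}_n-S_1J_1-S_2J_2,\qquad T=PY_1-S_1C.$$
Then $JP=C$ and $JT=0$.

Let $b=y_1hy_1^{-1}$ and $c_j=y_1^{2j+2}hy_1^{-2j-2}$ for $j\geq1$. Denote standard basis columns by $e_i$. Let $u$ be a lift of the following element of $(\gamma_2(D)/\gamma_4(D))^n$:
$$\sum_{i=1}^m\Bigl(S(h)e_i\,[b,c_i]+S(b)e_i\,[c_i,h]+S(c_i)e_i\,[h,b]\Bigr)+\sum_{j=1}^nTe_j\,[b,c_{m+j}].$$
The $i$-th entry of $Ju$ is
$$[h,[b,c_i]]+[b,[c_i,h]]+[c_i,[h,b]],$$
which is zero by the Jacobi identity.

By Lemma \ref{fox}a), $H$ embeds in $\Omega^2$, so $\Omega\bar h$ is free of rank one. Hence the map $(g,g')\mapsto g\bar h\otimes g'\bar h$ embeds $\F[[Q\times Q]]$ in $H\otimes H$. The diagonal action of $Q$ on $Q\times Q$ is free, and the orbit of $(g,g')$ is determined by $g^{-1}g'$. Points on distinct orbits are therefore linearly independent over $\Omega$.

For $\bar b\otimes\bar c_j$ the element $g^{-1}g'$ is $y_1^{2j+1}$. For the other tensors that occur in $\varepsilon([b,c_j])$, $\varepsilon([c_j,h])$ and $\varepsilon([h,b])$ it is $y_1^{-2j-1}$, $y_1^{\pm(2j+2)}$ or $y_1^{\pm1}$. So if $\mu\in\Omega^{1\times n}$ is killed by $\bar u$, then the coefficient of each $\bar b\otimes\bar c_j$ vanishes. This means that
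$$\mu S(h)=0\quad\hbox{and}\quad\mu T=0.$$

Recall that $C=0$ over $\Omega$. The second equation gives $\mu PY_1=0$, hence $\mu P=0$, that is $\mu=\mu S_1J_1+\mu S_2J_2$. The first equation and the claim give a row $\nu\in\Omega^{1\times m}$ with $\mu S_a=\nu Y_a$ for $a=1,2$. Thus $\mu=\nu J$, as required.
\end{proof}

\begin{theorem}\label{dense}
If there is a regular epimorphism $\rho:G\to F$, then $G$ is fully residually free.
\end{theorem}

\begin{proof}
Let $L$ be the kernel of $\rho$ in $G$. By Lemma \ref{fox}a), Fox derivatives embed $H_1(L)$ in
$$M=\F[[F]]^{1\times n}/\F[[F]]^{1\times m}J(\rho)=\varprojlim_c M_c.$$
For $c\geq4$ let $D$, $H$ and $u$ be as in Lemma \ref{tangent}. By Lemma \ref{fox}b) we have $\rho_u(r_i)\in\gamma_4(D)$. So Lemma \ref{hensel} gives $\psi_c:G\to F$ that agrees with $\rho_u$ modulo $\gamma_3(D)$. It suffices to show that every $g\neq1$ in $G$ satisfies $\psi_c(g)\neq1$ for all large $c$.

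If $g\notin L$ this is clear, because $\psi_c$ agrees with $\rho$ modulo $\gamma_c(F)$. Let $g\in L$, and let $s$ be such that $g-1\in I_L^s\setminus I_L^{s+1}$. Choose $\tau\in H_1(L)^{\otimes s}$ that maps to the class of $g-1$ in $I_L^s/I_L^{s+1}$. Then $\tau\neq0$, so its image in $M_c^{\otimes s}$ is non-zero for all large $c$.

By Lemma \ref{fox}b), $\psi_c$ maps $L$ into $\gamma_2(D)$. Hence it maps $I_L$ into $I_D^2$, and the induced map $I_L/I_L^2\to I_D^2/I_D^3$ is the composite
$$H_1(L)\to M_c\stackrel{\bar u}{\longrightarrow}H\otimes H.$$
Therefore the class of $\psi_c(g)-1$ in $I_D^{2s}/I_D^{2s+1}=H^{\otimes2s}$ is $\bar u^{\otimes s}(\tau)$. Since $\bar u$ is injective, this is non-zero for all large $c$.
\end{proof}

If $m=0$ in Theorem C, then $G$ is free. Otherwise Theorem C follows from Lemma \ref{existence} and Theorem \ref{dense}.

\begin{proof}[Proof of Corollary D]
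For $d(G)\geq5$ apply Theorem C, and for $d(G)=4$ apply \cite[Thm.~1.1]{SZ}. A free quotient of $G$ has rank at most $d(G)/2$ by \cite{So}. So a residually free Demushkin group with $d(G)\leq3$ is torsion-free abelian, and hence is $\Z^2$. Finally, the maximal pro-$p$ Galois group of $K$ is free or is a Demushkin group on $[K:\Q]+2$ generators \cite[Thm.~7.5.11]{NSW}. In the second case $K$ contains the $p$-th roots of unity, so $[K:\Q]\geq2$ unless $K=\mathbb Q_2$.
\end{proof}

\section{A torus theorem}

In this section and the next one $G=N\rtimes\langle\sigma\rangle$ is finitely generated, where $N$ is free pro-$p$ and $\langle\sigma\rangle\simeq\Z$. We put $B=\F[[N]]$ and $t=\sigma-1$. By the Lyndon--Hochschild--Serre spectral sequence $\cd G\leq2$, and for every $G$-module $V$
\begin{equation}\label{LHS}
H_2(G,V)=H_1(N,V)^G.
\end{equation}
The same holds for open subgroups of $G$. As $H_1(N)$ is a finitely generated $\F[[t]]$-module, $H_2(G)$ is finite. So Lemma \ref{dualizing} provides a module $\D$.

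Let $\mathcal N$ be the family of open subgroups of $N$ that are normal in $G$. It is cofinal among the open subgroups of $N$. For $L\in\mathcal N$ put $L_s=L\langle\sigma^{p^s}\rangle$, an open subgroup of $G$. Let $T(L)$ be the torsion submodule of the finitely generated $\F[[t]]$-module $H_1(L)$.

\begin{lemma}\label{finite}
Let $L\in\mathcal N$. Then $\Hom_L(\D,\F)=\Hom_{L_s}(\D,\F)$ for all large $s$, and this space has dimension $\dim T(L)$. In particular $\D$ is finitely generated over $B$.
\end{lemma}

\begin{proof}
The space $\Hom_L(\D,\F)$ is the increasing union of the spaces $\Hom_{L_s}(\D,\F)$. By Lemma \ref{dualizing} and (\ref{LHS}), the latter is isomorphic to the kernel of $t^{p^s}$ on $H_1(L)$. This kernel is $T(L)$ for large $s$.
\end{proof}

We call a $G$-module positive or bound if it is so as a $B$-module.

\begin{lemma}\label{duality}
The functor $V\mapsto V^\vee=\Ext^1_B(V,B)$ is a duality of the category of bound $G$-modules. For every bound $G$-module $V$ and every $G$-module $Y$ we have, naturally in $V$ and $Y$,
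$$H_2(G,V\otimes Y)\simeq\Hom_G(V^\vee,Y).$$
\end{lemma}

\begin{proof}
Take a minimal free resolution $0\to P_1\to P_0\to V\to0$ over $B$. Lift the action of $\sigma$ to a semilinear automorphism of $P_0$. It is unipotent on $H_0(N,P_0)$, so it generates a pro-$p$ group. In this way the resolution becomes a sequence of $G$-modules.

Write $P^*=\Hom_B(P,B)$. As $V$ is bound, we get an exact sequence of $G$-modules
$$0\to P_0^*\to P_1^*\to V^\vee\to0.$$
Dualizing again shows that $V^\vee$ is bound and that $V^{\vee\vee}\simeq V$ naturally. Moreover, $G$-equivariantly,
$$H_1(N,V\otimes Y)=\ker(P_1\otimes_BY\to P_0\otimes_BY)=\Hom_B(V^\vee,Y).$$
Take $G$-invariants and use (\ref{LHS}).
\end{proof}

\begin{lemma}\label{largest}
The $B$-module $\D$ has a largest positive quotient $\overline\D$. It is a quotient of $\D$ as a $G$-module and it is bound. If $\D$ has a non-zero finitely presented quotient $B$-module $V$ with $\chi(V)\geq0$, then $\overline\D\neq0$.
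\end{lemma}

\begin{proof}
Consider the $B$-submodules $K$ of $\D$ with $\D/K$ positive. They are permuted by $G$. They are closed under finite intersections, because $\D$ is finitely generated over $B$. Put $\overline\D=\D/\bigcap K=\varprojlim\D/K$.

Let $V'$ be a finitely generated $B$-submodule of $\overline\D$, for instance $\overline\D$ itself, and let $V'_K$ be its image in $\D/K$. Then
$$h_1(V'_K)\leq h_0(V'_K)\leq h_0(V').$$
Homology commutes with inverse limits, so $h_1(V')\leq h_0(V')$. Thus $\overline\D$ is finitely presented and positive.

Write $\overline\D=V_b\oplus P$ with $V_b$ bound and $P$ free over $B$. The summand $V_b$ is the intersection of the kernels of all $B$-maps $\overline\D\to B$, so it is $G$-invariant. By Lemma \ref{dualizing} and (\ref{LHS}),
$$\Hom_G(\D,\overline\D/V_b)=H_1(N,P)^G=0.$$
Hence $P=0$.

For the last statement choose $V$ with $\chi(V)$ maximal. This is possible since $\chi(V)\leq h_0(\D)$. If $V'\subseteq V$ were finitely generated with $\chi(V')<0$, then $V'\neq V$ and $\chi(V/V')>\chi(V)$. So $V$ is positive.
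\end{proof}

\begin{theorem}\label{torus}
Suppose that $\D$ has a non-zero finitely presented quotient $B$-module $V$ with $\chi(V)\geq0$. Then $G$ has a subgroup $N_0\rtimes\Z$, where $N_0$ is a non-trivial finitely generated subgroup of $N$.
\end{theorem}

\begin{proof}
By Lemmas \ref{duality} and \ref{largest}, $W=\overline\D^{\,\vee}$ is a non-zero bound $G$-module. The projection $\D\to\overline\D$ defines a class $e\in H_2(G,\overline\D)$. By Lemma \ref{duality} it corresponds to a $G$-map $\eta:W\to\F$. We shall show that $W$ is a permutation module with augmentation $\eta$.

\medskip
{\bf Claim.} {\it For every $G$-module $X$ the map $1\otimes\eta$ induces a bijection}
$$\Hom_G(W,X\otimes W)\to\Hom_G(W,X).$$

{\it Proof of claim.} By passing to inverse limits we may assume that $X$ is finite. Then $V_1=\overline\D\otimes X$ is an iterated extension of copies of $\overline\D$, so it is positive and bound. The image of any $G$-map $\D\to V_1$ is positive, so the map factors through $\overline\D$. In other words, $f\mapsto f_*(e)$ is a bijection
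$$\Hom_G(\overline\D,V_1)\to H_2(G,V_1).$$
By Lemma \ref{duality} this says that composition with $\eta$ is a bijection
$$\Hom_G(V_1^\vee,W)\to\Hom_G(V_1^\vee,\F).$$
Let $X^*=\Hom(X,\F)$. Both $V_1^\vee$ and $W\otimes X^*$ represent the functor $Y\mapsto H_2(G,\overline\D\otimes X\otimes Y)$, so they are isomorphic. The claim follows by adjunction.

\medskip
Apply the claim repeatedly. For every $s\geq1$ we obtain that there is exactly one $G$-map $\Delta_s:W\to W^{\otimes s}$ with $\eta^{\otimes s}\Delta_s=\eta$. In particular $\Delta_1$ is the identity. Uniqueness for $s=1,2,3$ shows that $\Delta_2$ has counit $\eta$, is cocommutative and is coassociative.

Hence the Pontryagin dual $\mathcal A$ of $W$ is a non-zero commutative $\F$-algebra with unit $\eta$, on which $G$ acts continuously by automorphisms. The map $a\mapsto a^p$ on $\mathcal A$ is $\F$-linear, commutes with $G$ and fixes the unit. Its transpose is therefore $\Delta_1$. So $a^p=a$ for all $a\in\mathcal A$. By Stone duality $\mathcal A$ is the algebra of continuous $\F$-valued functions on a non-empty profinite $G$-space $\Sigma$. Thus $W=\F[[\Sigma]]$.

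Since $W$ is finitely generated over $B$, the group $N$ has finitely many orbits on $\Sigma$. Let $S$ be the stabilizer in $G$ of a point of $\Sigma$ and put $N_0=S\cap N$. Then $\F[[N/N_0]]$ is a direct summand of the $B$-module $W$. As $W$ is bound, $N_0\neq1$. As
$$H_1(N_0)=H_1(N,\F[[N/N_0]])$$
is finite, $N_0$ is finitely generated. Finally $G$ permutes the finitely many $N$-orbits, so $SN$ is open in $G$. Hence $S/N_0\simeq\Z$ and $S=N_0\rtimes\Z$.
\end{proof}

\section{Proof of Theorem A}

For $L\in\mathcal N$ let $Z(L)$ be the set of those $z\in\Hom_L(\D,\F)$ for which
$$z_*:H_1(L,\D)\to H_1(L)$$
has finite image. By Lemma \ref{finite} it is a finite $G$-module. We consider the two possibilities for these modules separately.

\begin{lemma}\label{good}
If $Z(L)=0$ for some $L\in\mathcal N$, then $L_s$ is fully residually free for all large $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, for large $s$ the space $H_2(L_s)$ is the fixed finite space $\Hom_L(\D,\F)$. Let $z$ be a non-zero element of it. The image of $z_*$ in $H_1(L)=\varprojlim H_1(L_s)$ is infinite. So the dimension of its projection to $H_1(L_s)$ tends to infinity with $s$. This projection lies in $z_*H_1(L_s,\D)$. By Lemma \ref{dualizing} the rank of $z\in H_2(L_s)$ tends to infinity. There are only finitely many $z$, so Theorem C applies to $L_s$ for large $s$.
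\end{proof}

\begin{lemma}\label{bad}
If $Z(L)\neq0$ for all $L\in\mathcal N$, then $\D$ has a non-zero finitely presented quotient $B$-module $V$ with $\chi(V)\geq0$.
\end{lemma}

\begin{proof}
Since $G$ is pro-$p$, each $Z(L)^G$ is a non-zero subspace of the finite space $\Hom_G(\D,\F)$.

Let $L'\leq L$ be in $\mathcal N$. The cokernel of the corestriction $H_1(L',\D)\to H_1(L,\D)$ embeds in $H_0(L,\D\otimes I_{L/L'})$. This group is finite, because $\D$ is finitely generated over $B$. As $z_*$ commutes with corestriction, we get $Z(L')^G\subseteq Z(L)^G$. Hence there is a non-zero $G$-map $z:\D\to\F$ that lies in $Z(L)$ for all $L\in\mathcal N$.

The image $z_*H_1(L,\D)$ is a finite $G$-submodule of $H_1(L)$, so it lies in $T(L)$. By Lemma \ref{finite},
\begin{equation}\label{bound}
\dim z_*H_1(L,\D)\leq\dim H_0(L,\D).
\end{equation}

Choose an epimorphism of $B$-modules $P=B^g\to\D$. Let $K$ be its kernel and let $K'\supseteq K$ be the kernel of its composite with $z$. Both are free. We have a commutative diagram with exact rows
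$$\begin{array}{ccccccccccc}
0&\to&H_1(L,\D)&\to&H_0(L,K)&\to&H_0(L,P)&\to&H_0(L,\D)&\to&0\\
&&\downarrow&&\downarrow&&\|&&\downarrow&&\\
0&\to&H_1(L)&\to&H_0(L,K')&\to&H_0(L,P)&\to&\F&\to&0.
\end{array}$$
It shows that the image of $H_0(L,K)$ in $H_0(L,K')$ has dimension
$$\dim z_*H_1(L,\D)+g[N:L]-\dim H_0(L,\D).$$
By (\ref{bound}) this is at most $g[N:L]$.

By Lemma \ref{inner} there is a submodule $K''$ generated by $g$ elements with $K\subseteq K''\subseteq K'$. Then $V=P/K''$ is a quotient of $\D$. It maps onto $\F$, so it is non-zero. It has $g$ generators and at most $g$ relations, so $\chi(V)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
After passing to an open subgroup we may assume that $G=N\rtimes\langle\sigma\rangle$ is as above. Since $G$ has no subgroup $N_0\rtimes\Z$, Theorem \ref{torus} and Lemma \ref{bad} show that $Z(L)=0$ for some $L\in\mathcal N$. Lemma \ref{good} completes the proof.
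\end{proof}

\section{Proof of Theorem B}

Let $E$ be an open normal subgroup of $\Gamma$ that contains $r_1,\dots,r_m$. Let $U$ be its image in $G_r$ and put $P=\Gamma/E$. Denote by $Z$ the kernel of the map
$$\F[P]^m\to H_1(E),\qquad (z_i)\mapsto\sum z_i\bar r_i.$$
Fix an ordered transversal for $E$ in $\Gamma$. Each $z\in Z$ then defines a product $r_z\in\Phi(E)$ of powers of conjugates of the $r_i$, and so a class in $H_2(U)$. Every class in $H_2(U)$ arises in this way.

We say that $r$ is \emph{good for $E$} if for every non-zero $z\in Z$ this class has rank at least $5\dim Z$. In that case $U$ is fully residually free by Theorem C. By (\ref{cupformula}) the condition depends only on $r$ modulo the open subgroup $E\cap(1+I_E^3)$. So the tuples that are good for some $E$ with $P$ cyclic form an open subset of $\Gamma^m$.

\begin{proof}[Proof of (i)]
We show that this open set has measure $1$. We use Fubini's theorem twice.

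1. Fix the classes of the $r_i$ modulo $[\Gamma,\Gamma]$. Choose an epimorphism $\theta:\Gamma\to\Z$ that kills them, and $\sigma\in\Gamma$ with $\theta(\sigma)=1$. Put $K=\ker\theta$ and $t=\sigma-1$. Then $H_1(K)\simeq\F[[t]]^{n-1}$, and the image of $[\Gamma,\Gamma]$ in it is the open submodule $tH_1(K)$. Hence the classes $\bar r_i\in H_1(K)$ are almost surely linearly independent over $\F[[t]]$. When they are,
$$H=H_1(K)/\langle\bar r_1,\dots,\bar r_m\rangle$$
has rank $n-1-m\geq1$.

2. Now fix the classes of the $r_i$ modulo $[K,K]$, and assume that the $\bar r_i$ are independent. Thus $r_i=r_i^0s_i$, where the $s_i$ are independent Haar random elements of $[K,K]$. Let $d$ be the dimension of the torsion submodule of $H$, and fix an epimorphism $H\to\F[[t]]$.

For a power $q$ of $p$ take $E=\theta^{-1}(q\Z)$. Then $\F[P]=\F[t]/(t^q)$ and
$$H_1(U)=H/t^qH\oplus\F.$$
The space $Z$ does not depend on the $s_i$. By the snake lemma it is isomorphic to the kernel of $t^q$ on $H$, so $\dim Z\leq d$. The fixed epimorphism gives a $P$-map
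$$\pi:H_1(E)\to H_1(U)\to\F[P]$$
that is onto already on the image of $K$.

Let $0\neq z\in Z$. By (\ref{cupformula}) the rank of the class of $r_z$ is at least the rank of the tensor
$$\omega_z=(\pi\otimes\pi)\varepsilon(r_z)=(\pi\otimes\pi)\varepsilon(r^0_z)+\sum_iz_i\,(\pi\otimes\pi)\varepsilon(s_i)\in\F[P]\otimes\F[P].$$
Let $A$ be the span of the tensors $a\otimes b-b\otimes a$. Each $(\pi\otimes\pi)\varepsilon(s_i)$ is uniformly distributed in $A$. So $\omega_z$ is uniformly distributed in a coset of $\sum_i z_iA$.

Every non-zero ideal of $\F[P]$ contains $\nu=\sum_{g\in P}g$, so $\sum_iz_iA\supseteq\nu A$. The space $\nu A$ consists of $P$-invariant tensors. It has dimension at least $q/2-1$, because the elements
$$\nu(1\otimes\sigma^j-\sigma^j\otimes1),\qquad 0<j<q/2,$$
have disjoint non-empty supports.

A $P$-invariant tensor is the matrix of multiplication by an element of $\F[t]/(t^q)$. So at most $p^{10d}$ invariant tensors have rank at most $10d$. It follows that each coset of $\nu A$ contains at most $p^{10d}$ tensors of rank at most $5d$. Summing over $z$, the probability that $r$ is not good for $E$ is at most
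$$p^d\cdot p^{10d}\cdot p^{1-q/2}.$$
This tends to $0$ as $q$ tends to infinity.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix an open normal subgroup $E$ of $\Gamma$ and let $r\in E^m$. By Gasch\"utz's theorem
$$(E/[E,E])\otimes_{\Z}\Q\simeq\Q[P]^{n-1}\oplus\Q.$$
The projections of $r_1,\dots,r_{n-1}$ generate the module $\Q[P]^{n-1}$ unless a certain non-zero polynomial in their coordinates vanishes. Hence for almost all $r\in E^m$ the abelianization of $U$ has $\Z$-rank at most $1$.

There are countably many $E$. So for almost all $r$ no open normal subgroup of $G_r$ maps onto a non-abelian free pro-$p$ group. The same then holds for all open subgroups.
\end{proof}

When the deficiency is small compared with the number of relations, the open subgroup in Theorem B(i) cannot be taken to be the whole group.

\begin{proposition}
If $n\leq2m+1$, then for almost all $r\in\Phi(\Gamma)^m$ the group $G_r$ has no non-abelian free pro-$p$ quotient.
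\end{proposition}

\begin{proof}
Let $F$ be free of rank two, let $F_l=F\cap(1+I_F^l)$ and put $a_l=\log_p[F:F_l]$. By Witt's formula $a_{l+1}-a_l$ is asymptotic to $2^l/l$, so $a_{l+1}/a_l$ tends to $2$.

After composition with an automorphism of $F$, an epimorphism $\phi:\Gamma\to F$ sends two of the $x_j$ to $y_1,y_2$. This leaves at most $n^2p^{(n-2)a_l}$ possibilities for $\phi$ modulo $F_l$. By Lemma \ref{fox}b), these determine the restriction of $\phi$ to $\Phi(\Gamma)$ modulo $F_{l+1}$. For a given $\phi$, the probability that all $\phi(r_i)$ lie in $F_{l+1}$ is $p^{-m(a_{l+1}-2)}$. So the probability that $G_r$ maps onto $F$ is at most
$$n^2p^{(n-2)a_l-m(a_{l+1}-2)}.$$
Since $n-2<2m$, this tends to $0$ as $l$ tends to infinity.
\end{proof}

\end{document}
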